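\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}\def\PP{{\mathbb P}}\def\FF{{\mathbb F}}\def\GG{{\mathbb G}}
\def\LL{{\mathbb L}}\def\TT{{\mathbb T}}\def\RR{{\mathbb R}}
\def\cA{{\mathcal A}}\def\cB{{\mathcal B}}\def\cC{{\mathcal C}}\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}\def\cG{{\mathcal G}}\def\cH{{\mathcal H}}\def\cK{{\mathcal K}}
\def\cM{{\mathcal M}}\def\cN{{\mathcal N}}\def\cO{{\mathcal O}}\def\cP{{\mathcal P}}
\def\cQ{{\mathcal Q}}\def\cS{{\mathcal S}}\def\cU{{\mathcal U}}\def\cV{{\mathcal V}}
\def\cW{{\mathcal W}}
\def\Hom{{\mathrm{Hom}}}\def\RHom{{\mathrm{RHom}}}\def\Ext{{\mathrm{Ext}}}
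\def\End{{\mathrm{End}}}\def\Aut{{\mathrm{Aut}}}\def\RG{{\mathrm{R}\Gamma}}
\def\sHom{{\mathscr{H}om}}\def\sEnd{{\mathscr{E}nd}}
\def\Cx{{\RR\underline{Cplx}}}\def\Pf{{\RR\underline{Perf}}}
\def\Vg{{\RR\underline{Vect}^{\mathrm{gr}}}}
\def\fg{{\mathfrak g}}\def\ot{\otimes}
\DeclareMathOperator{\im}{im}\DeclareMathOperator{\Spec}{Spec}

\title{Uniqueness and universality of the shifted Poisson structure\\ on moduli spaces of complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hua and Polishchuk constructed a $(1-d)$-shifted Poisson structure on the moduli stack of complexes of vector bundles over a Calabi-Yau $d$-fold $X$, by making a forgetful morphism Lagrangian. We prove that this Lagrangian structure is determined, up to a contractible space of choices, by the symplectic form on the stack of perfect complexes. When $X$ is an arbitrary anticanonical divisor in a rational surface or a product of Grassmannians, we show that every moduli stack of semistable torsion-free sheaves on the ambient variety is a Poisson substack of the stack of complexes on $X$. For surfaces rationality is also necessary. Thus the conjecture of Hua and Polishchuk on Bottacin's Poisson structures holds for every rational Poisson surface and fails for every irrational one.
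\end{abstract}

\section{Introduction}

Let $X$ be a Calabi-Yau variety of dimension $d$, and let $\Cx(X)$ be the derived stack of bounded complexes of vector bundles on $X$, taken up to chain isomorphism. Passing to the derived category and forgetting the differential define a morphism
\[
f=(q,p):\Cx(X)\to\Pf(X)\times\Vg(X).
\]
The main theorem of Hua and Polishchuk \cite[Theorem 3.17]{HP1} provides $f$ with a Lagrangian structure, and thereby $\Cx(X)$ with a $(1-d)$-shifted Poisson structure. It is an existence theorem, and two questions about the resulting structure are left open there. Does it depend on choices \cite[Remark 3.12]{HP1}? Does it contain the Poisson moduli stacks of sheaves on a variety in which $X$ is an anticanonical divisor? In this paper we strengthen the theorem in both respects.

The first question has a uniform answer. Given any symplectic form on $\Pf(X)$, the pairs consisting of a symplectic form on $\Vg(X)$ and a Lagrangian structure on $f$ form a contractible space (see Theorem \ref{unique}).

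Our main result concerns the second question. Let $Y$ be a rational surface or a product of Grassmannians, and let $X\subset Y$ be any anticanonical divisor, possibly reducible or nonreduced. Then every moduli stack of semistable torsion-free sheaves on $Y$ is isomorphic, as a $(1-d)$-shifted Poisson stack, to an open substack of a fiber of $p$ in $\Cx(X)$ (see Theorem \ref{main}).

For surfaces this settles \cite[Conjecture 4.9]{HP1}. The conjecture predicts that if a Poisson structure on a projective surface $S$ degenerates along a smooth curve $C$, then the stack of semistable torsion-free sheaves on $S$ is a Poisson substack of $\Cx(C)$, in a way that recovers the brackets of Bottacin \cite{Bo}. We prove that, with no assumption on the singularities of $C$, \emph{this holds if and only if $S$ is rational} (see Theorem \ref{iff}). In particular the conjecture is true whenever the smooth curve $C$ is connected. For irrational $S$ it cannot be repaired by changing the curve: a certain stack of rank $2$ sheaves has no Poisson embedding into $\Cx(C')$ for any Calabi-Yau curve $C'$.

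The existence part of \cite[Theorem 3.17]{HP1} has been generalized several times: to Gorenstein schemes and families \cite{HP2}, to complexes of perfect complexes \cite{HP3}, to Calabi-Yau categories \cite{BD}, and to attractor correspondences of shifted symplectic stacks \cite{KPS}. Poisson structures on more general mapping stacks are constructed in \cite{Sp} and \cite{To}. Accordingly, what Theorem \ref{unique} adds is the uniqueness. The case of $\PP^2$ in the conjecture goes back to Nevins-Stafford \cite{NS} and \cite[Section 4]{HP1}, and Hilbert schemes of Fano surfaces are listed among the examples in the introduction of \cite{HP3}.

As in \cite{NS}, our embeddings are obtained by restricting a resolution to $X$. The difficulty is to find, on an arbitrary rational surface, resolutions whose terms are rigid, semiorthogonal and independent of the sheaf. Monads for special classes of sheaves on rational surfaces were constructed in \cite{Bu}, \cite{He} and \cite{BBR}. We use universal extensions, as Hille and Perling \cite{HiP} do for tilting bundles, applied to projective objects of the null category studied by Bodzenta and Bondal \cite{BB1,BB2}. The obstruction for irrational surfaces adapts the description of the diagonal by a three-term complex, familiar from \cite{ES} and \cite{Ma}.

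Two problems are not addressed here. For $d\geq2$ we do not characterize the varieties $Y$ for which Theorem \ref{main} holds. For irrational surfaces our obstruction uses strictly semistable sheaves, and we do not decide whether the stable loci alone can be embedded.

\section{Moduli spaces of complexes and their closed forms}

In this section we fix the notation and show that closed forms on $\Cx(X)$ come from $\Vg(X)$.

\subsection{Tangent complexes}

We work over $\CC$. A \emph{Calabi-Yau $d$-fold} is a projective Gorenstein scheme $X$ of pure dimension $d$ with a trivialization of $\omega_X$; it need not be reduced or connected. For a projective scheme $X$, the stacks $\Cx(X)$, $\Pf(X)$ and $\Vg(X)$ are the mapping stacks from $X$ to the corresponding stacks $\Cx$, $\Pf$, $\Vg$ for a point. They are locally geometric and locally of finite presentation \cite[Section 2]{HP3}. We denote the classical truncation by $t_0$.

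Let $K,K'$ be bounded complexes of vector bundles. The complex $\sHom^\bullet(K,K')$ has stupid truncations $\sHom^{\geq0}$ (a subcomplex) and $\sHom^{\leq0}$, $\sHom^{<0}$ (quotients). There is an exact sequence
\begin{equation}\label{ses}
0\to\sHom^{\geq0}\to\sHom^\bullet\oplus\sHom^0\to\sHom^{\leq0}\to0,
\end{equation}
with maps $a\mapsto(a,a^0)$ and $(b,c)\mapsto b^{\leq0}-c$. The supertrace identifies $\sHom^{\leq0}(K,K')$ with the dual of $\sHom^{\geq0}(K',K)$. The space of chain maps is
\[
\Hom_{ch}(K,K')=H^0(X,\sHom^{\geq0}(K,K')).
\]
For $K'=K$, applying $\RG(X,-)[1]$ to the first arrow of \eqref{ses} gives the tangent map of $f$ at $K$ (see \cite[Sections 2.2, 3.2]{HP1}).

\subsection{Closed forms}

Let $\cA^{2,cl}(Z,n)$ be the space of closed $2$-forms of degree $n$ on $Z$. It is computed by a complex with a complete filtration whose graded pieces are $\RG(Z,\wedge^r\LL_Z)[n+2-r]$, $r\geq2$ (see \cite[Section 1.2]{PTVV}). For an affine algebraic group $G$ the complex $\wedge^r\LL_{BG}$ sits in degree $r$, so
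\begin{equation}\label{BG}
\cA^{2,cl}(BG,n)\ \text{ is contractible for } n\leq1.
\end{equation}

\begin{prop}\label{forms}
For every projective scheme $X$ and every $n$, the map
$p^*:\cA^{2,cl}(\Vg(X),n)\to\cA^{2,cl}(\Cx(X),n)$ is an equivalence.
\end{prop}

\begin{proof}
Let $\cV\subset\Vg(X)$ be a connected component and $\cC=p^{-1}(\cV)$. Let $t\in\GG_m$ act on the $i$-th term $E^i$ of the universal graded bundle by $t^i$. These automorphisms are central. Hence every quasi-coherent complex on $\cV$ splits according to weights, and $\RG(\cV,-)$ kills the summands of nonzero weight. The complex $\LL_\cV$ has weight $0$. The complex $\LL_p$ has a finite filtration whose quotients are shifts of $p^*\RHom(E^i,E^j)^\vee$ with $i<j$, and $\RHom(E^i,E^j)^\vee$ has weight $i-j<0$.

The morphism $p$ is affine, since its truncation is cut out by $\delta^2=0$ in the linear scheme of maps $\delta\in\bigoplus\Hom(E^i,E^{i+1})$. Put $R=p_*\cO_\cC$. Then $\pi_0R$ has generators and relations of negative weights. Locally, we can build $R$ from $\cO_\cV$ by attaching cells, starting with these generators and relations. The cells needed at each later stage generate the lowest homotopy group of the remaining relative cotangent complex, so they also have negative weights. Thus $R$ has weights $\leq0$, and its weight zero part is $\cO_\cV$.

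Now $\wedge^r\LL_\cC$ is filtered by the complexes $p^*\wedge^a\LL_\cV\ot\wedge^{r-a}\LL_p$. By the projection formula, their direct images have negative weights for $a<r$. So the weight zero part of $p_*\wedge^r\LL_\cC$ is $\wedge^r\LL_\cV$. Therefore $p^*:\RG(\cV,\wedge^r\LL_\cV)\to\RG(\cC,\wedge^r\LL_\cC)$ is an equivalence for all $r$, which implies the assertion.
\end{proof}

\section{Lagrangian and Poisson structures}

A Lagrangian morphism from $M$ to an $n$-shifted symplectic stack gives an $(n-1)$-shifted Poisson structure on $M$ (see \cite{Sp}, \cite[Theorem 4.22]{MS}). All our Poisson structures arise in this way, and we compare them by comparing the Lagrangian morphisms. We first prove the uniqueness theorem. Then we relate complexes on an anticanonical divisor to objects on the ambient variety.

\subsection{Uniqueness of the Lagrangian structure}

For a Calabi-Yau $d$-fold $X$, the transgression of the second Chern character is a $(2-d)$-shifted symplectic form on $\Pf(X)$ (see \cite{PTVV}, and \cite{HP2} for singular $X$). We call it the standard form.

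\begin{theorem}\label{unique}
Let $X$ be a Calabi-Yau $d$-fold and $\kappa$ any $(2-d)$-shifted symplectic form on $\Pf(X)$. The space of pairs $(\alpha,h)$, where $\alpha\in\cA^{2,cl}(\Vg(X),2-d)$ and $h:0\sim q^*\kappa+p^*\alpha$, is contractible. For every such pair, $\alpha$ is symplectic and $h$ is a Lagrangian structure on $f$. In particular, $\kappa$ determines a $(1-d)$-shifted Poisson structure on $\Cx(X)$, with no further choices.
\end{theorem}

\begin{proof}
The space of pairs is the homotopy fiber of $p^*$ over $-q^*\kappa$. It is contractible by Proposition \ref{forms}.

Let $i:\Vg(X)\to\Cx(X)$ be given by the zero differential. Then $i^*h$ identifies $\alpha$ with $-i^*q^*\kappa$. Fix a graded bundle $E$, and let $W=\bigoplus W_w$ be the total cohomology of the tangent complex of $\Pf(X)$ at $qi(E)$, decomposed by the weights used above. The form $\kappa$ pairs $W_w$ perfectly with $W_{-w}$. The tangent complexes of $\Vg(X)$ at $E$ and of $\Cx(X)$ at $i(E)$ have cohomology $W_0$ and $W_{\geq0}$. Hence $\alpha$ is nondegenerate, and the sequence
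\[
0\to W_{\geq0}\to W\oplus W_0\to(W_{\geq0})^\vee[2-d]\to0
\]
defined by $df$ and $(\kappa,\alpha)$ is exact. This shows that $h$ is nondegenerate at $i(E)$. Nondegeneracy is an open condition, and each complex $(E,\delta)$ specializes to $i(E)$ through the isomorphic complexes $(E,t\delta)$. So $h$ is nondegenerate everywhere.
\end{proof}

Taking $X$ to be a point, we get the answer to the question in \cite[Remark 3.12]{HP1}.

\begin{corollary}\label{pione}
One has $\pi_m(\cA^{2,cl}(\Cx,2),0)=0$ for all $m\geq1$.
\end{corollary}

\begin{proof}
The stack $\Vg$ is a disjoint union of classifying stacks. Apply Proposition \ref{forms} and \eqref{BG}.
\end{proof}

From now on $\kappa$ is the standard form. By uniqueness, the triple $(\kappa,\alpha,h)$ for $X$ is the transgression of the triple $(\kappa_0,\alpha_0,h_0)$ for a point, so it is the one constructed in \cite{HP1}.

\subsection{Anticanonical divisors}

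Let $Y$ be a smooth connected projective variety of dimension $d+1\geq2$, and let $\theta$ be a nonzero section of $\omega_Y^{-1}$ with divisor $X\neq\emptyset$. By adjunction, $X$ is a Calabi-Yau $d$-fold. Its orientation is the boundary map of $0\to\omega_Y\to\cO_Y\to\cO_X\to0$ followed by the trace. So the composition
\[
\ell:\RG(Y,\cO_Y)\to\RG(X,\cO_X)\to\CC[-d]
\]
comes with a null-homotopy $\gamma$.

We recall a construction of Calaque \cite[Theorem 2.9]{Ca} (see also \cite[Section 1]{Sp}). A closed form $\beta$ on a stack $Z$ gives, by pull-back along the evaluation map, a closed form $\tilde\beta$ on $\mathbf{Map}(Y,Z)$ with coefficients in $\RG(Y,\cO_Y)$. If $\beta$ is symplectic, then $\ell(\tilde\beta)$ is the pull-back of the symplectic form of $\mathbf{Map}(X,Z)$, and $\gamma(\tilde\beta)$ is a Lagrangian structure on the restriction map; its nondegeneracy is Serre duality on $Y$. In particular,
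\[
r:\Pf(Y)\to\Pf(X)
\]
is Lagrangian, and $\Pf(Y)$ is a $(1-d)$-shifted Poisson stack.

\begin{definition}
A graded vector bundle $E=(E^i)$ on $Y$ is \emph{admissible} if $\RHom(E^i,E^j)=0$ for $i>j$, and $\Ext^{>0}(E^i,E^i)=0$ for all $i$.
\end{definition}

Let $E$ be admissible, $y=E|_X$ and $G=\prod\Aut(E^i)$. The fiber of the restriction map $\RHom(E^i,E^j)\to\RHom(y^i,y^j)$ is $\RHom(E^j,E^i)^\vee[-d-1]$. Since $d\geq1$, this gives
\begin{equation}\label{restr}
\End(E^i)=\End(y^i),\qquad \RHom(E^i,E^j)=\RHom(y^i,y^j)\ \text{ for } i<j.
\end{equation}
The bundle $E$ defines an open substack $BG\subset\Vg(Y)$. So $BG\to\Vg(X)$ is Lagrangian, and its Lagrangian structure is unique by \eqref{BG}. By \eqref{restr} it is the residual gerbe of $y$. Set
\[
F_y=BG\times_{\Vg(X)}\Cx(X).
\]
This is the stack of complexes on $X$ with terms $y$, and $t_0F_y$ is locally closed in $t_0\Cx(X)$. By \cite[Lemma 3.6]{HP1}, the difference of $h$ and the Lagrangian structure of $BG$ is a Lagrangian structure on $q:F_y\to\Pf(X)$. For the resulting Poisson structure, the morphism $F_y\to\Cx(X)$ is Poisson \cite[Theorem 3.5]{HP3}. Open substacks of $F_y$ are thus Poisson substacks of $\Cx(X)$ of the kind considered in \cite[Section 4]{HP1}.

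\begin{theorem}\label{compare}
Let $E$ be admissible and $y=E|_X$. There is an open immersion $u:F_y\to\Pf(Y)$ such that $r\circ u$ and $q$ are equivalent as Lagrangian morphisms to $\Pf(X)$. Its image consists of the objects represented by complexes with terms $E$. In particular, $u$ identifies the $(1-d)$-shifted Poisson structures.
\end{theorem}

\begin{proof}
Let $\cC_E\subset\Cx(Y)$ be the preimage of the open substack $BG$. We have the restriction $\rho:\cC_E\to F_y$ and the morphism $q_Y:\cC_E\to\Pf(Y)$, with $q\rho=rq_Y$.

The morphism $\rho$ is an isomorphism. Indeed, the tangent complexes of both sides relative to $BG$ are filtered by shifts of the complexes in \eqref{restr} with $i<j$, so $\rho$ is \'etale. By \eqref{restr} again, both truncations are the quotient by $G$ of the scheme $\{\delta\in\bigoplus\Hom(E^i,E^{i+1}):\delta^2=0\}$.

Next, let $K,K'$ be families of complexes with terms $E$ over an affine base. By admissibility $\RG(\sHom^{<0}(K,K'))=0$, so
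\[
\RG(\sHom^{\geq0}(K,K'))\simeq\RHom(K,K').
\]
Taking $K'=K$ we see that $q_Y$ is \'etale. Over a classical base we also see that $\Ext^{<0}(K,K')=0$ and that morphisms in the derived category are the same as chain maps. So $t_0q_Y$ is a monomorphism, and $q_Y$ is an open immersion. We put $u=q_Y\rho^{-1}$.

It remains to compare two null-homotopies of the form $\ell(\tilde\kappa_0)$ on $\cC_E$. The one coming from $r$ is $\gamma(\tilde\kappa_0)$. The one coming from $F_y$ is $\ell(\tilde h_0)-\gamma(\tilde\alpha_0)$. Now $\gamma$ is a null-homotopy of $\ell$, and $\tilde h_0$ is a null-homotopy of $\tilde\kappa_0+\tilde\alpha_0$. By the Leibniz rule, $\gamma(\tilde h_0)$ is a homotopy between $\ell(\tilde h_0)$ and $\gamma(\tilde\kappa_0)+\gamma(\tilde\alpha_0)$, which is what we need.
\end{proof}

\subsection{Bivectors in the case $d=1$}

Let $K$ be a complex on a Calabi-Yau curve $C$, and let $T_K=H^1(C,\sEnd^{\geq0}K)$ be the space of its first order deformations. By Serre duality $T_K^\vee=H^0(C,\sEnd^{\leq0}K)$. The Poisson bivector $\Pi_K:T_K^\vee\to T_K$ is the connecting homomorphism of \eqref{ses} (see the proof of \cite[Theorem 4.7]{HP1}). In particular,
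\begin{equation}\label{image}
\im\Pi_K=\ker\Bigl(T_K\to\Ext^1(K,K)\oplus\bigoplus_i\Ext^1(K^i,K^i)\Bigr).
\end{equation}
We suppress universal nonzero constants, such as signs, since they can be absorbed into the trivialization of $\omega_C$.

By a \emph{Poisson surface} we mean a smooth connected projective surface $S$ with a nonzero section $\theta$ of $\omega_S^{-1}$ whose divisor $C$ is nonempty. Bottacin's bivector \cite{Bo} at a sheaf $F$ is the skew-symmetric map
\[
B_F:\Ext^1(F,F)^\vee=\Ext^1(F,F\ot\omega_S)\xrightarrow{\ \theta\ }\Ext^1(F,F).
\]
It is the bivector defined by the Lagrangian morphism $r$, whose relative tangent complex is $\RHom(F,F\ot\omega_S)[1]$. The following consequence of Theorem \ref{compare} is easy to check directly.

\begin{lemma}\label{bivector}
Let $K$ be a resolution of a sheaf $F$ on $S$ with admissible terms, and let $\rho_*:\Ext^1(F,F)=H^1(S,\sEnd^{\geq0}K)\to T_{K|_C}$ be the restriction map. Then $\Pi_{K|_C}=\rho_*B_F\rho_*^\vee$.
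\end{lemma}

\begin{proof}
Write $\fg=\sEnd^\bullet K$. The map $\rho_*^\vee$ is the boundary map
\[
\partial:H^0(C,\fg^{\leq0})\to H^1(S,\fg^{\leq0}\ot\omega_S)\simeq H^1(S,\fg\ot\omega_S).
\]
Take a \v Cech $0$-cocycle $a$ of $\fg^{\leq0}|_C$ and a $1$-cocycle $b$ of $\fg\ot\omega_S$ representing $\partial a$. We can lift $a$ to a $0$-cochain $\tilde a$ of $\fg\oplus\fg^0$ on $S$ so that its coboundary $D\tilde a$ and $(\theta b,0)$ have the same image in $\fg^{\leq0}$. By \eqref{ses}, $c=D\tilde a-(\theta b,0)$ is a cocycle of $\fg^{\geq0}$. Its class in $H^1(S,\fg)$ is $-B_F(\partial a)$, while $c|_C=D\tilde a|_C$ represents $\Pi_{K|_C}(a)$.
\end{proof}

\section{Example one: Grassmannians and rational surfaces}

To apply Theorem \ref{compare} we need resolutions with admissible terms which do not depend on the sheaf. We construct them after a sufficiently positive twist. This is harmless, because tensoring with a line bundle preserves admissibility.

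\subsection{Resolutions with admissible terms}

\begin{prop}\label{grass}
Let $Y$ be a product of Grassmannians. For every bounded family of coherent sheaves on $Y$ with a fixed Chern character, there is an admissible $E$ such that each member has a resolution with terms $E$.
\end{prop}

\begin{proof}
This follows from the work of Kapranov \cite{Ka}. Suppose that $Y$ is a Grassmannian, with tautological subbundle $\cS$ and quotient $\cQ$. The diagonal has a Koszul resolution whose term in degree $-i$ is $\bigoplus_{|\lambda|=i}\Sigma^\lambda\cS\boxtimes\Sigma^{\lambda'}\cQ^\vee$. For the partitions occurring here, $\RHom(\Sigma^\lambda\cS,\Sigma^\mu\cS)$ lies in degree $0$ and vanishes unless $\mu\subset\lambda$. After a twist, the sheaves $F\ot\Sigma^{\lambda'}\cQ^\vee$ have no higher cohomology for all members $F$. Then $F$ has a resolution with the admissible terms
\[
E^{-i}=\bigoplus_{|\lambda|=i}\Sigma^\lambda\cS\ot H^0(F\ot\Sigma^{\lambda'}\cQ^\vee),
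\]
and the multiplicities are Euler characteristics. For a product, use the exterior tensor product of the Koszul resolutions and the K\"unneth formula.
\end{proof}

\begin{prop}\label{rational}
Let $S$ be a smooth projective rational surface. For every bounded family of torsion-free sheaves on $S$ with a fixed Chern character, there is an admissible $E=(E^{-2},E^{-1},E^0)$ such that each member $F$ has a resolution
\[
0\to E^{-2}\to E^{-1}\to E^0\to F\to0.
\]
\end{prop}

\begin{proof}
The case of $\PP^2$ is covered by Proposition \ref{grass}. Otherwise there is a birational morphism $\nu:S\to\FF_e$ to a Hirzebruch surface. Let $\varphi$ and $\sigma$ be the pull-backs of a fiber and of a section with square $e\geq0$. Put
\[
M_0=\omega_S,\quad M_1=(\nu^*\omega_{\FF_e})(\varphi),\quad M_2=\cO(-\sigma-2\varphi),\quad M_3=\cO(-\sigma-\varphi).
\]
After a twist, every member $F$ is globally generated and $H^{>0}(F\ot M_i)=0$ for all $i$. The numbers $m_i=h^0(F\ot M_i)$ do not depend on $F$.

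\medskip\noindent\emph{Step 1: the null category.}
Let $\cN\subset D^b(S)$ be the kernel of $R\nu_*$, and let $\cN_0\subset\cN$ be the subcategory of sheaves. Since $R^{\geq2}\nu_*=0$, the cohomology sheaves of an object of $\cN$ lie in $\cN_0$. So $\cN_0$ is closed under kernels and cokernels. Its nonzero objects are torsion sheaves without sections, and hence have positive degree with respect to an ample divisor. Thus $\cN_0$ is an abelian category of finite length.

For $N\in\cN_0$ we have $\Hom(F,N)=0$, because $F$ is globally generated. We also have $\Ext^2(F,N)=\Hom(N,F\ot\omega_S)^\vee=0$, because $F$ is torsion-free.

Global generation further gives $R^1\nu_*F=0$ and the surjectivity of $\nu^*\nu_*F\to F$. The torsion-free sheaf $\nu_*F$ has a two-term locally free resolution, whose differential remains injective after pull-back. So $L\nu^*R\nu_*F=\nu^*\nu_*F$, and
\[
P=\ker(\nu^*\nu_*F\to F)
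\]
belongs to $\cN_0$. For $N\in\cN_0$ we have $\RHom(P,N)=\RHom(F,N)[1]$, whence
\begin{equation}\label{proj}
\Ext^{>0}(P,N)=0,\qquad\dim\Hom(P,N)=-\chi(F,N).
\end{equation}
Thus $P$ is projective in $\cN_0$, and its maximal semisimple quotient depends only on the Chern character of $F$. By the uniqueness of projective covers, $P$ does not depend on $F$ up to isomorphism.

\medskip\noindent\emph{Step 2: the middle term.}
Let $\omega_\nu=\nu^!\cO$. We have $\cO\subset\omega_\nu$ with quotient in $\cN_0$, and $\RHom(P,\omega_\nu)=\RHom(R\nu_*P,\cO)=0$. By \eqref{proj}, $\RHom(P,\cO)$ is therefore concentrated in degree $1$. Form the universal extension
\[
0\to\Ext^1(P,\cO)^\vee\ot\cO\to\cU\to P\to0.
\]
By \cite{Or} we have a semiorthogonal decomposition
\[
D^b(S)=\langle\cN,\cO,\cO(\varphi),\cO(\sigma),\cO(\sigma+\varphi)\rangle,
\]
with no morphisms from right to left. Mutating $\cN$ through $\cO$ we get
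\begin{equation}\label{sod}
D^b(S)=\langle\cO,\cN',\cO(\varphi),\cO(\sigma),\cO(\sigma+\varphi)\rangle,
\end{equation}
and the mutation is an equivalence $\cN\to\cN'$ taking $P$ to $\cU$. Set
\[
E^{-2}=\cO^{m_0},\quad E^{-1}=\cU\oplus\cO(\varphi)^{m_1}\oplus\cO(\sigma)^{m_2},\quad E^0=\cO(\sigma+\varphi)^{m_3}.
\]

We claim that $\Ext^{>0}(E^{-1},E^{-1})=0$. First, $\Ext^{>0}(\cU,\cU)=\Ext^{>0}(P,P)=0$. Next, a general member $D$ of $|\varphi|$ or $|\sigma|$ is a smooth rational curve which misses the support of $P$, so $\cU$ is trivial near $D$. Since $\RHom(\cU,\cO)=0$, the complex $\RHom(\cU,\cO(D))$ is a sum of copies of $\RG(\PP^1,\cO(D^2))$, and so lies in degree $0$. In the same way $\RHom(\cO(\varphi),\cO(\sigma))=\RG(\PP^1,\cO(e-1))$ lies in degree $0$. The groups in the opposite directions vanish by \eqref{sod}. This proves the claim. By \eqref{sod} we also have $\RHom(E^i,E^j)=0$ for $i>j$.

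\medskip\noindent\emph{Step 3: the resolution.}
We compute the components of $F$ with respect to \eqref{sod}. The projection to $\cN$ kills the four line bundles, inverts the mutation, and sends $F$ to $P[1]$. So the component in $\cN'$ is $\cU[1]$.

Each functor $\RG(-\ot M_i)$ kills all the pieces of \eqref{sod} but one. For $i=0$ this is Serre duality. For $i>0$ the functor kills $\cN$ by the projection formula, and the rest is a computation with line bundles on $\FF_e$. The surviving values are
\begin{gather*}
\RG(M_0)=\CC[-2],\qquad\RG(M_3(\sigma+\varphi))=\CC,\\
\RG(M_1(\varphi))=\RG(M_2(\sigma))=\CC[-1].
\end{gather*}
Hence the components of $F$ are
\[
\cO^{m_0}[2],\quad\cU[1],\quad\cO(\varphi)^{m_1}[1],\quad\cO(\sigma)^{m_2}[1],\quad\cO(\sigma+\varphi)^{m_3}.
\]
By Step 2 the extensions among the three middle ones split. So there are exact triangles
\[
F'\to E^0\to F,\qquad E^{-2}\to E^{-1}\to F'.
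\]
The first places $F'$ in degrees $0,1$ and the second in degrees $-1,0$. So $F'$ is a sheaf and both triangles are short exact sequences. Finally, $F'$ is locally free since $F$ is torsion-free. Therefore $E^{-1}$ is locally free, and $E$ is admissible.
\end{proof}

\subsection{The embedding theorem}

Semistability is understood in the sense of Gieseker, with respect to an arbitrary polarization. Semistable sheaves with a fixed Chern character form a bounded family, and semistability is an open condition (see \cite{HL}).

\begin{theorem}\label{main}
Let $Y$ be a smooth projective rational surface or a product of Grassmannians, of dimension $d+1\geq2$, and let $X\subset Y$ be any anticanonical divisor. Let $\cM\subset\Pf(Y)$ be a quasi-compact open substack consisting of torsion-free sheaves with a fixed Chern character, for example the stack of semistable ones. Then $\cM$ is isomorphic, as a $(1-d)$-shifted Poisson stack, to an open substack of a Poisson substack $F_y$ of $\Cx(X)$.

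If $d=1$, the Poisson structure of $\Cx(X)$ induces Bottacin's Poisson structure on the coarse moduli space of stable sheaves.
\end{theorem}

\begin{proof}
Choose $E$ by Proposition \ref{grass} or \ref{rational}. Then $\cM$ lies in the image of the open immersion $u$ of Theorem \ref{compare}, which gives the first assertion. For $d=1$ the induced bivector is $B$ by Lemma \ref{bivector}. The stable locus is a $\GG_m$-gerbe over its coarse moduli space, and Bottacin's structure is by definition the descent of $B$.
\end{proof}

\begin{remark}
There are countably many Chern characters, and the rank of $E^0$ grows with the twist. So we can make these ranks pairwise distinct, and embed the stack of all semistable torsion-free sheaves at once.
\end{remark}

\section{Example two: irrational surfaces}

We now show that for $d=1$ the hypothesis of Theorem \ref{main} is optimal. Let $(S,\theta)$ be a polarized Poisson surface with anticanonical curve $C$, and let $\cM(v)$ be the stack of semistable torsion-free sheaves with Chern character $v$. It is smooth, since $\Ext^2(F,F)=\Hom(F,F(-C))^\vee=0$. We use a weak notion of embedding, which is implied by the one in \cite[Conjecture 4.9]{HP1}.

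\begin{definition}
Let $C'$ be a Calabi-Yau curve. A \emph{Poisson embedding} of $\cM(v)$ into $\Cx(C')$ is a monomorphism $j:\cM(v)\to t_0\Cx(C')$ such that $\Pi_{j(F)}=dj\circ B_F\circ dj^\vee$ for every stable $F$.
\end{definition}

Let $I_s$ denote the ideal sheaf of a point $s\in S$, and put $v_0=2\,\mathrm{ch}(I_s)$.

\begin{theorem}\label{iff}
The following conditions are equivalent:
\begin{enumerate}
\item[(1)] $S$ is rational;
\item[(2)] every $\cM(v)$ is isomorphic, as a $0$-shifted Poisson stack, to an open substack of a Poisson substack $F_y$ of $\Cx(C)$;
\item[(3)] $\cM(v_0)$ has a Poisson embedding into $\Cx(C')$ for some Calabi-Yau curve $C'$.
\end{enumerate}
\end{theorem}

Theorem \ref{main} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) follows by passing to bivectors. The remainder of the section is the proof of (3)$\Rightarrow$(1). We first find a constraint on families of complexes parametrized by $S$, and then extract such a family from an embedding of $\cM(v_0)$.

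\subsection{Symplectic leaves and zero-cycles}

\begin{lemma}\label{isotriv}
Let $U$ be a smooth irreducible variety and $\cE$ a perfect complex on $U\times C'$. Suppose that the Kodaira-Spencer map $T_sU\to\Ext^1(\cE_s,\cE_s)$ vanishes for all $s$. Then the objects $\cE_s$ are all isomorphic for $s$ in a nonempty open subset.
\end{lemma}

\begin{proof}
Shrink $U$ so that it is affine and the relative Ext sheaves of $\cE$ with itself are locally free. For a vector field $\xi$ on $U$, the pull-back of $\cE$ by $1+\epsilon\xi$ is then a trivial first order deformation, because its class vanishes at each point. Let $\cD^i$ be the cohomology sheaves of the complex on $U\times U$ with fibers $\RHom(\cE_s,\cE_t)$. They are invariant under $1+\epsilon\xi$ acting on either factor. So their Fitting ideals are preserved by all derivations, and are therefore $0$ or $\cO$. Thus the $\cD^i$ are locally free and commute with base change. The identity of $\cE_s$ now extends to a family of morphisms near $(s,s)$, which are isomorphisms on a smaller neighborhood. Hence the isomorphism classes are open in $U$, and there is only one.
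\end{proof}

\begin{prop}\label{cycle}
Let $K$ be a bounded complex of vector bundles on $S\times C'$ such that
\begin{enumerate}
\item[(a)] $\End_{ch}(K_s)=\CC$ for all $s$, and $\Hom_{ch}(K_s,K_t)=0$ for all $s\neq t$;
\item[(b)] for $s$ in a nonempty open subset $U$, the Kodaira-Spencer map is an isomorphism from $T_sS$ onto $\im\Pi_{K_s}$.
\end{enumerate}
Then for some $l>0$ the class $l[\cO_s]\in K_0(S)$ is the same for all $s$ in a nonempty open subset.
\end{prop}

\begin{proof}
By (b), \eqref{image} and Lemma \ref{isotriv}, we can shrink $U$ so that the bundles $K^i_s$ and the quasi-isomorphism class of $K_s$ do not depend on $s\in U$. For $s\in U$ consider the following perfect complexes on $S$, where $\mathrm{pr}:S\times C'\to S$ is the projection:
\begin{gather*}
\cA_s=R\mathrm{pr}_*\sHom^{\geq0}(K_s,K),\qquad \cB_s=R\mathrm{pr}_*\sHom^{\geq0}(K,K_s),\\
\cP_s=R\mathrm{pr}_*\bigl(\sHom^\bullet(K_s,K)\oplus\sHom^0(K_s,K)\bigr).
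\end{gather*}
Locally, $\cA_s$ and $\cB_s$ are complexes of vector bundles in degrees $\geq0$. From \eqref{ses} and Serre duality we get an exact triangle $\cB_s^\vee[-2]\to\cA_s\to\cP_s$. Let $\cG_s$ be the fiber of the map from $\cA_s$ to the canonical truncation $\tau^{\geq1}\cP_s$. We have exact triangles
\begin{equation}\label{triangles}
\cG_s\to\cA_s\to\tau^{\geq1}\cP_s,\qquad\cB_s^\vee[-2]\to\cG_s\to\tau^{\leq0}\cP_s.
\end{equation}
The class of $\cA_s$ in $K_0(S)$ depends only on the terms of $K_s$, and $\cP_s$ does not depend on $s$ up to isomorphism. So $[\cG_s]$ is independent of $s\in U$.

Let us find the cohomology sheaves of $\cG_s$. Write $\cA_s$ locally as $A^0\to A^1\to\cdots$. By (a), the map $A^0\to A^1$ is injective on all fibers except the one at $s$. Its cokernel is thus locally free away from $s$ and has projective dimension at most $1$, so it is torsion-free. The first triangle shows that $\cH^{\leq0}(\cG_s)=0$ and that $\cH^1(\cG_s)\subset\cH^1(\cA_s)$ is torsion-free. The second shows that $\cH^{>2}(\cG_s)=0$ and $\cH^2(\cG_s)=\cH^0(\cB_s^\vee)$. The fiber of the last sheaf at $t$ is $\Hom_{ch}(K_t,K_s)^\vee$, so it is supported at $s$ and has some length $l_s>0$.

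We compute the rank of $\cG_s$ from its derived fiber at $s$. The fibers of $\cP_s$ over $U$ have cohomology of constant dimension, so its cohomology sheaves are locally free on $U$, and truncation commutes with taking the fiber at $s$. By \eqref{triangles} and \eqref{image}, the fiber of $\cG_s$ at $s$ has cohomology
\[
\End_{ch}(K_s),\qquad\im\Pi_{K_s},\qquad\End_{ch}(K_s)^\vee
\]
in degrees $0,1,2$, and none in other degrees. So the rank is $1-2+1=0$. Hence $\cH^1(\cG_s)=0$ and $[\cG_s]=l_s[\cO_s]$. Finally, $l_s=\chi(\cG_s)$ does not depend on $s$.
\end{proof}

\subsection{Sums of two ideal sheaves}

Assume that $S$ is irrational and that $j:\cM(v_0)\to t_0\Cx(C')$ is a Poisson embedding. Since $-K_S$ is effective and nonzero, $S$ is birationally ruled. So there is a fibration $\pi:S\to\Sigma$ over a curve of genus $g>0$, with general fiber $\PP^1$. All components of its fibers are smooth rational curves, and all regular $1$-forms on $S$ come from $\Sigma$. A tangent vector is called \emph{vertical} if it is killed by $d\pi$. Put $U=S\setminus C$.

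The Kodaira-Spencer map identifies $T_sS$ with the traceless part of $\Ext^1(I_s,I_s)$.

\begin{lemma}\label{ideal}
For $s\in U$, the bivector $B_{I_s}$ is the image of a nondegenerate bivector $\beta_s\in\wedge^2T_sS$.
\end{lemma}

\begin{proof}
The complex $R\sHom(I_s,I_s)$ is the sum of $\cO_S$ and its traceless part, and $B_{I_s}$ splits accordingly. The traceless part is supported at $s$, where $\theta$ is invertible, so the corresponding block is nondegenerate. The other block is $\theta:H^1(\omega_S)\to H^1(\cO_S)$. The curve $C$ has a component dominating $\Sigma$, so the restriction $H^1(\cO_S)=H^1(\cO_\Sigma)\to H^1(\cO_C)$ is injective. Hence this block is zero.
\end{proof}

The sheaves $I_s\oplus I_t$ form a family in $\cM(v_0)$ over $S\times S$, on which the torus $\mathbf T=\GG_m^2$ acts by automorphisms. Applying $j$ we get a complex $\cK$ on $S\times S\times C'$ with an action of $\mathbf T$.

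\begin{lemma}\label{split}
The complex $\cK$ is the sum of exactly two weight summands $\cK_1$ and $\cK_2$. One has $\End_{ch}(\cK_i(s,t))=\CC$ and $\cK_2(s,t)\simeq\cK_1(t,s)$ for all $s,t$. For $s\neq t$ there are no nonzero chain maps between $\cK_1(s,t)$ and $\cK_2(s,t)$.
\end{lemma}

\begin{proof}
A monomorphism preserves automorphism groups. So for $s\neq t$ the algebra $\End_{ch}(\cK(s,t))$ has unit group $\mathbf T$ and dimension $2$. It contains the weight projectors, so there are at most two weights. Since $\mathbf T$ acts faithfully, there are exactly two, and they are linearly independent. The two projectors then span the algebra.

For $s=t$ the unit group is $GL_2$. The algebra is then $4$-dimensional, noncommutative and has zero radical, so it is the algebra of $2\times2$ matrices. Both projectors have rank one, and again $\End_{ch}(\cK_i(s,s))=\CC$.

The isomorphism $I_s\oplus I_t\simeq I_t\oplus I_s$ shows that exchanging the factors of $\mathbf T$ permutes the two weights. It cannot fix both, because they are independent. So it exchanges them, and $\cK_2(s,t)\simeq\cK_1(t,s)$.
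\end{proof}

Let $A_i:T_sS\oplus T_tS\to T_{\cK_i(s,t)}$ be the Kodaira-Spencer maps. The map $A=(A_1,A_2)$ is injective at every point of $S\times S$, because $dj$ is injective.

\begin{lemma}\label{block}
For distinct $s,t\in U$ one has $\im A_i=\im\Pi_{\cK_i(s,t)}$. Furthermore, $T_sS\oplus T_tS=\ker A_1\oplus\ker A_2$, and this decomposition is orthogonal for the symplectic form inverse to $\beta_s\oplus\beta_t$.
\end{lemma}

\begin{proof}
Put $F=I_s\oplus I_t$. We first check that stable sheaves are dense near $F$. On a smooth chart $Z$ of $\cM(v_0)$ at $F$, the non-stable locus is the image of the relative Quot scheme $Q$ of quotients with the Hilbert polynomial of $I_s$. This scheme is proper over $Z$ and has two points over $F$, given by the two summands. At the quotient $I_t$ there is an exact sequence (see \cite[Proposition 2.2.7]{HL})
\[
0=\Hom(I_s,I_t)\to TQ\to TZ\to\Ext^1(I_s,I_t).
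\]
The last map is surjective by versality, and its target is nonzero since $\chi(I_s,I_t)=-1-g$. The other point is symmetric. So $\dim Q<\dim Z$ near these points, which proves the density.

Next we show that $\Pi_{j(F)}$ and $dj\,B_F\,dj^\vee$ agree on $\mathbf T$-invariant covectors. The stack $t_0\Cx(C')$ is locally of finite type with affine diagonal, and $j(F)$ has stabilizer $\mathbf T$. By \cite[Theorem 1.1]{AHR}, this point has an \'etale neighborhood $\cW=[\Spec R/\mathbf T]$, in which it lifts to a fixed point with the same stabilizer. Every invariant covector there is the differential of a function in $R^{\mathbf T}$.

For $a,b\in R^{\mathbf T}$ the function $\Pi(da,db)$ on $\cW$ is regular. Indeed, $\Pi$ is induced by a morphism $\LL\to\LL^\vee$, where $\LL$ is the pull-back of the cotangent complex of $\Cx(C')$. Also, $da$ and $db$ lift to sections of $\LL$, because the cone of $\LL\to\LL_\cW$ lies in degrees $\leq-2$ and taking sections on $\cW$ is exact. Similarly, $B(da,db)$ is regular on the smooth stack $\cW\times_{t_0\Cx(C')}\cM(v_0)$. The two functions agree at stable points, hence also at $F$.

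The invariant part of $T_{j(F)}$ is $T_{\cK_1(s,t)}\oplus T_{\cK_2(s,t)}$, and that of $\Ext^1(F,F)$ is $\Ext^1(I_s,I_s)\oplus\Ext^1(I_t,I_t)$. Since $dj$ is equivariant, Lemma \ref{ideal} gives
\[
\Pi_{\cK_1(s,t)}\oplus\Pi_{\cK_2(s,t)}=A\,(\beta_s\oplus\beta_t)\,A^\vee.
\]
As $A$ is injective and $\beta_s\oplus\beta_t$ is nondegenerate, $A$ is an isomorphism onto $\im\Pi_{\cK_1(s,t)}\oplus\im\Pi_{\cK_2(s,t)}$, under which $\beta_s\oplus\beta_t$ becomes block diagonal. This is the assertion.
\end{proof}

A priori each summand of $\cK$ depends on both $s$ and $t$. The last lemma rules this out.

\begin{lemma}\label{indep}
After renumbering the summands, the isomorphism class of $\cK_1(s,t)$ does not depend on $t$, and $\ker A_1=0\oplus T_tS$.
\end{lemma}

\begin{proof}
The complexes with $\End_{ch}=\CC$ form a $\GG_m$-gerbe over a quasi-separated algebraic space. By Lemma \ref{split}, $\cK_i$ defines a morphism $\psi_i$ from $S\times S$ to this space, with differential $A_i$. The generic ranks of $A_1$ and $A_2$ add up to $4$ by Lemma \ref{block}, and they are equal by Lemma \ref{split}. So both ranks are at most $2$ everywhere. Since $A$ is injective, $\ker A_1$ and $\ker A_2$ are complementary subbundles of rank $2$ on all of $S\times S$.

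Let $e$ be the projector with kernel $\ker A_1$ and image $\ker A_2$, and let $e_{ik}$ be its blocks with respect to $T_sS\oplus T_tS$. At a general point $e$ is self-adjoint, by Lemma \ref{block}. A self-adjoint operator on a symplectic plane is a scalar. Since $S\times S$ is projective, $e_{11}$ and $e_{22}$ are therefore constants, and their sum is $1$ because $e$ has trace $2$.

By the K\"unneth formula, $e_{12}$ and $e_{21}$ lie in $H^0(T_S)\ot H^0(\Omega^1_S)$, so they kill vertical vectors. They are generically adjoint to each other, and a line in a symplectic plane is its own orthogonal. So they also take vertical values, at general points and hence everywhere. In particular $e_{12}e_{21}=0$, and $e^2=e$ gives $e_{11}\in\{0,1\}$. Renumbering replaces $e$ by $1-e$, so we may assume $e_{11}=1$. Then
\[
\ker A_1=\{(-e_{12}\eta,\eta):\eta\in T_tS\}.
\]

Let $\Lambda$ be a connected component of a fiber of $\psi_1$. As $\psi_1$ has constant rank, $\Lambda$ is a smooth projective surface with tangent bundle $\ker A_1$. Its normal bundle is $\mathrm{pr}_1^*T_S|_\Lambda$, and $A_1$ embeds this bundle into a trivial one. The differential of $\mathrm{pr}_1|_\Lambda$ takes vertical values, so $\mathrm{pr}_1(\Lambda)$ is a point or a component $D\simeq\PP^1$ of a fiber of $\pi$. In the second case the nontrivial, globally generated line bundle $\mathrm{pr}_1^*T_D$ on $\Lambda$ would embed into a trivial bundle, which is impossible. So every $\Lambda$ is of the form $\{s\}\times S$.
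\end{proof}

\begin{proof}[End of the proof of Theorem \ref{iff}]
Fix $t_0\in U$ and let $K$ be the restriction of $\cK_1$ to $S\times\{t_0\}\times C'$. By Lemmas \ref{split} and \ref{indep} we have $\cK_1(s,t)\simeq K_s$ and $\cK_2(s,t)\simeq K_t$, so $K$ satisfies condition (a) of Proposition \ref{cycle}. By Lemmas \ref{block} and \ref{indep} it satisfies (b) on $U\setminus\{t_0\}$. Hence $l[\cO_s]$ is constant on a nonempty open subset of $S$, for some $l>0$. Applying $\det R\pi_*$, we find that the line bundles $\cO_\Sigma(lx)$ are isomorphic for infinitely many $x\in\Sigma$. This is impossible for $g>0$, since the Abel-Jacobi map is injective and the Jacobian has finitely many points of order dividing $l$.
\end{proof}

\begin{remark}
The proof of Lemma \ref{ideal} shows that $h^0(\cO_C)=1+h^1(\cO_S)$. So if $C$ is smooth and connected, then $S$ is rational and \cite[Conjecture 4.9]{HP1} holds for $S$. The simplest surface with smooth $C$ for which it fails is $S=\Sigma\times\PP^1$, where $\Sigma$ is an elliptic curve and $C=\Sigma\times\{0,\infty\}$. By Theorem \ref{iff}, it still fails if one uses complexes on $\Sigma$ instead of $C$.
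\end{remark}

\begin{thebibliography}{PTVV}

\bibitem[AHR]{AHR} J. Alper, J. Hall, D. Rydh, \emph{A Luna \'etale slice theorem for algebraic stacks}, Ann. of Math. 191 (2020), 675--738.

\bibitem[BBR]{BBR} C. Bartocci, U. Bruzzo, C. Rava, \emph{Monads for framed sheaves on Hirzebruch surfaces}, arXiv:1205.3613.

\bibitem[BB1]{BB1} A. Bodzenta, A. Bondal, \emph{Canonical tilting relative generators}, arXiv:1701.08834.

\bibitem[BB2]{BB2} A. Bodzenta, A. Bondal, \emph{Highest weight categories via pairs of dual exceptional sequences}, arXiv:2601.22004.

\bibitem[Bo]{Bo} F. Bottacin, \emph{Poisson structures on moduli spaces of sheaves over Poisson surfaces}, Invent. Math. 121 (1995), 421--436.

\bibitem[BD]{BD} C. Brav, T. Dyckerhoff, \emph{Relative Calabi-Yau structures II: shifted Lagrangians in the moduli of objects}, arXiv:1812.11913.

\bibitem[Bu]{Bu} N. Buchdahl, \emph{Monads and bundles on rational surfaces}, Rocky Mountain J. Math. 34 (2004), 513--540.

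\bibitem[Ca]{Ca} D. Calaque, \emph{Lagrangian structures on mapping stacks and semi-classical TFTs}, Contemp. Math. 643 (2015), 1--23.

\bibitem[ES]{ES} G. Ellingsrud, S. A. Str\o mme, \emph{Towards the Chow ring of the Hilbert scheme of $\PP^2$}, J. Reine Angew. Math. 441 (1993), 33--44.

\bibitem[He]{He} A. A. Henni, \emph{Monads for framed torsion-free sheaves on multi-blow-ups of the projective plane}, arXiv:0903.3190.

\bibitem[HiP]{HiP} L. Hille, M. Perling, \emph{Tilting bundles on rational surfaces and quasi-hereditary algebras}, arXiv:1110.5843.

\bibitem[HP1]{HP1} Z. Hua, A. Polishchuk, \emph{Shifted Poisson structures and moduli spaces of complexes}, Adv. Math. 338 (2018), 991--1037; arXiv:1706.09965.

\bibitem[HP2]{HP2} Z. Hua, A. Polishchuk, \emph{Elliptic bihamiltonian structures from relative shifted Poisson structures}, arXiv:2007.12351.

\bibitem[HP3]{HP3} Z. Hua, A. Polishchuk, \emph{Bosonization of Feigin-Odesskii Poisson varieties}, arXiv:2306.14719.

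\bibitem[HL]{HL} D. Huybrechts, M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem[Ka]{Ka} M. Kapranov, \emph{On the derived categories of coherent sheaves on some homogeneous spaces}, Invent. Math. 92 (1988), 479--508.

\bibitem[KPS]{KPS} T. Kinjo, H. Park, P. Safronov, \emph{Cohomological Hall algebras for $3$-Calabi-Yau categories}, arXiv:2406.12838.

\bibitem[Ma]{Ma} E. Markman, \emph{Generators of the cohomology ring of moduli spaces of sheaves on symplectic surfaces}, J. Reine Angew. Math. 544 (2002), 61--82.

\bibitem[MS]{MS} V. Melani, P. Safronov, \emph{Derived coisotropic structures II: stacks and quantization}, Selecta Math. 24 (2018), 3119--3173.

\bibitem[NS]{NS} T. Nevins, J. T. Stafford, \emph{Sklyanin algebras and Hilbert schemes of points}, Adv. Math. 210 (2007), 405--478.

\bibitem[Or]{Or} D. Orlov, \emph{Projective bundles, monoidal transformations, and derived categories of coherent sheaves}, Russian Acad. Sci. Izv. Math. 41 (1993), 133--141.

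\bibitem[PTVV]{PTVV} T. Pantev, B. To\"en, M. Vaqui\'e, G. Vezzosi, \emph{Shifted symplectic structures}, Publ. Math. IH\'ES 117 (2013), 271--328.

\bibitem[Sp]{Sp} T. Spaide, \emph{Shifted symplectic and Poisson structures on spaces of framed maps}, arXiv:1607.03807.

\bibitem[To]{To} N. Tomi\'c, \emph{AKSZ construction for shifted Poisson structures}, arXiv:2601.04064.

\end{thebibliography}

\end{document}
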